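\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wass}{\mathbb{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ball}{\mathsf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{A-\arabic{assu}}
\numberwithin{equation}{section}

\title{Self-stabilizing diffusions in non-convex landscapes:\\
a short proof of Kramers' law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
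\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Aleksian and Tugaut on
the exit-time and exit-location of a McKean--Vlasov diffusion with non-convex
potentials and superlinear drift. It rests on It\^o's formula, Gr\"onwall's
lemma and the Cameron--Martin formula. It needs no large deviations principle,
no coupling with a linear diffusion and no decomposition into excursions.

The original theorem tacitly requires a mild condition on the boundary of the
domain. We also determine the exit-cost when this condition fails, so that
every case in which the original statement is true is covered.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $B$ be a $d$-dimensional Brownian motion with respect to a filtration
$(\cF_t)$. For $0<\sigma\le1$, the self-stabilizing diffusion with confinement
$V$ and interaction $F$ is the solution $X=X^\sigma$ of
\begin{equation}\label{eq:SDE}
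 \dd X_t=\sigma\,\dd B_t-\nabla V(X_t)\,\dd t-\nabla F*\mu_t(X_t)\,\dd t,
 \qquad X_0=x_{\rm init}\in\R^d,
\end{equation}
where $\mu_t$ is the law of $X_t$. Given a domain $\cD$ around a local
minimizer $a$ of $V$, we study the small-noise behaviour of
\[
 \tau:=\inf\{t\ge0:\ X_t\notin\cD\}
\]
and of $X_\tau$. Throughout, $\eps:=\sigma^2/2$.

Aleksian and Tugaut \cite{AT} showed, with no global convexity, that
$\eps\log\tau$ converges in probability to the lowest value on $\partial\cD$
of an effective potential $W$. The difficulty is that the drift depends on
$\mu_t$, which has to be kept near $\delta_a$ for an exponentially long time.

Our proof rests on two observations. First, the function
$\e^{(1-\delta)W/\eps}$ is a Lyapunov function for $X$ itself as long as $\mu_t$ is
near $\delta_a$. This one fact gives the lower bound on $\tau$, the
exit-location, and the estimate that keeps $\mu_t$ near $\delta_a$. Second,
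there is a fixed path $f$ such that $X$ must leave $\cD$ whenever the noise
follows $f$, whatever the position of $X$ in $\cD$. The upper bound on $\tau$
then comes from independent trials.

\subsection{Organization of the paper}

The rest of this section fixes the setting. Section~\ref{s:main} states the
results and compares the proof with earlier ones. Five lemmas are stated in
Section~\ref{s:interm}, applied in Section~\ref{s:proofs} and proved in
Section~\ref{s:lemmas}. Sections~\ref{ss:pf-irregular} and~\ref{ss:pf-cor}
deal with complements and play no part in the proof of Theorem~\ref{thm:main}.

\subsection{Assumptions}\label{ss:assumptions}

The hypotheses on the potentials are those of \cite{AT}.

\begin{assu}\label{A:V}
$V\in\mathcal C^2(\R^d)$, and $\nabla^2V\succeq\theta_1\Id$ outside some ball,
with $\theta_1>0$. At the point $a$, the gradient of $V$ vanishes and
$\nabla^2V(a)$ is positive definite.
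\end{assu}

\begin{assu}\label{A:F}
$F\in\mathcal C^2(\R^d)$, and $\nabla F(x)=\phi(|x|)\,x/|x|$ for a continuous
real function $\phi$ with $\phi(0)=0$. Moreover
$\nabla^2F\succeq-\theta_2\Id$ on $\R^d$, with $0<\theta_2<\theta_1$.
\end{assu}

\begin{assu}\label{A:growth}
There are an integer $r\ge1$ and a constant $C$ such that, for $U\in\{V,F\}$
and all $x,y$,
\[
 |\nabla U(x)|\le C(1+|x|^{2r-1}),\qquad
 |\nabla U(x)-\nabla U(y)|\le C|x-y|(1+|x|^{2r-1}+|y|^{2r-1}).
\]
\end{assu}

\begin{defn}
The effective potential is $W(x):=V(x)+F(x-a)-V(a)-F(0)$. The flow of
$-\nabla W$ is denoted by $\psi_t$.
\end{defn}

Thus $W$ is the function $W_a-W_a(a)$ of \cite{AT}. It is uniformly convex
outside a ball, so its sublevel sets are compact and $\psi_t$ is defined for
all $t\ge0$.

\begin{assu}\label{A:W}
$\nabla^2W(a)=\nabla^2V(a)+\nabla^2F(0)$ is positive definite.
\end{assu}

We turn to the domain.

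\begin{assu}\label{A:D}
$\cD$ is open and bounded, and $a\in\cD$.
\end{assu}

\begin{assu}\label{A:gamma}
The solution of $\dot\gamma_t=-\nabla V(\gamma_t)$, $\gamma_0=x_{\rm init}$,
stays in $\cD$ and tends to $a$.
\end{assu}

\begin{assu}\label{A:boundary}
For every $z\in\partial\cD$, $\psi_t(z)\to a$ as $t\to\infty$.
\end{assu}

In \cite{AT}, $\cD$ is also connected and stable under $\psi_t$. We need
neither property. Define the exit-costs of $\cD$ and of its closure,
\[
 H:=\min_{\partial\cD}W\ \le\ \overline H:=\min_{\partial\overline\cD}W .
\]

\begin{assu}\label{A:reg}
$\overline H=H$.
\end{assu}

This holds whenever $\cD$ is the interior of its closure. It is not listed in
\cite{AT}, but it is used there: Step~2 of \cite[Section~4.1]{AT} needs the
exit-costs of shrinking neighbourhoods of $\overline\cD$ to converge to $H$,
which implies \ref{A:reg}.

Some condition of this kind is necessary. Take $d=3$, $V(x)=|x|^2/2$, $F=0$,
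$x_{\rm init}=0$, and let $\cD$ be the open unit ball with the segment
$\{(s,0,0):\frac12\le s<1\}$ removed. All the listed hypotheses of \cite{AT}
hold and $H=1/8$. But $X$ almost surely never hits the segment, so
$\eps\log\tau\to1/2$. Theorem~\ref{thm:irregular} below settles the problem
without \ref{A:reg}.

\subsection{Existence of the process}

By a solution of \eqref{eq:SDE} we mean a continuous adapted process for which
$\E|X_t|^{2r}$ is locally bounded in $t$. For existence and uniqueness, see
\cite[Theorem~2.13]{HIP} and \cite[Section~1.3]{AT}. Our arguments apply to any
solution and borrow no estimate from these works. In particular, the uniform
moment bounds are proved below.

\section{Main results}\label{s:main}

\subsection{Exit-time}

The following is \cite[Theorem~2.1]{AT}.

\begin{thm}\label{thm:main}
Suppose that \ref{A:V}--\ref{A:reg} hold.
\begin{enumerate}
\item Kramers' law: for every $\delta>0$,
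\[
 \lim_{\sigma\to0}\Prob\Big(\e^{2(H-\delta)/\sigma^2}\le\tau\le
 \e^{2(H+\delta)/\sigma^2}\Big)=1 .
\]
\item Exit-location: if $N\subset\partial\cD$ is closed and $\inf_NW>H$, then
$\lim_{\sigma\to0}\Prob(X_\tau\in N)=0$.
\end{enumerate}
\end{thm}

\subsection{Control of the law}

On the way we recover \cite[Theorem~2.2]{AT}. Put
\[
 \xi(t):=\Wass_2^2(\mu_t,\delta_a)=\E|X_t-a|^2 .
\]

\begin{thm}\label{thm:law}
Suppose that \ref{A:V}--\ref{A:boundary} hold. There is $h>\overline H$ with
the following property. For every $\kappa>0$ there is $T_\kappa$ such that, for
all small $\sigma$, we have $\xi\le\kappa^2$ on $[T_\kappa,\e^{h/\eps}]$.
\end{thm}

\subsection{Irregular boundaries}

A compact set is \emph{polar} if Brownian motion, from any starting point,
almost surely avoids it at all positive times. Write $\ball(z,\eta)$ for the
closed ball. Call $z\in\partial\cD$ \emph{essential} if
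$\ball(z,\eta)\setminus\cD$ is non-polar for every $\eta>0$. The essential
points form a compact set containing $\partial\overline\cD$. Let $H^*$ be the
minimum of $W$ on this set, so that $H\le H^*\le\overline H$.

\begin{thm}\label{thm:irregular}
Under \ref{A:V}--\ref{A:boundary}, both conclusions of Theorem~\ref{thm:main}
hold with $H^*$ in place of $H$. Each of them holds with $H$ if and only if
$H^*=H$.
\end{thm}

\subsection{Comparison to previous results}

Kramers' law for self-stabilizing diffusions is due to Herrmann, Imkeller and
Peithmann \cite{HIP}, who rebuilt the Freidlin--Wentzell theory \cite{FW,DZ}
under convexity assumptions. Tugaut gave other proofs, through particle systems
\cite{T12} and through a coupling with the diffusion of drift $-\nabla W$
\cite{T16}. In \cite{T18} he allowed $V$ to be non-convex, provided that $W$ is
convex.

The general case is the theorem of \cite{AT}. Its proof starts from a large
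deviations principle for $X$ and from the Freidlin--Wentzell theorem for the
linear diffusion. It then couples the two processes over exponentially many
excursions, and shows by counting that contraction near $a$ outweighs expansion
elsewhere. It also needs a separate estimate on the marginals of the linear
diffusion, and inner and outer approximations of $\cD$.

Aleksian and Villeneuve \cite{AV} later regarded $X$ as a time-inhomogeneous
diffusion whose coefficients are close to autonomous ones, and carried out the
Freidlin--Wentzell scheme for such processes. Their result allows non-gradient
drifts and variable diffusion matrices, which ours does not. It does not
contain Theorem~\ref{thm:main}: the process starts at $a$, the drift points
strictly inwards on $\partial\cD$, and the dependence of the drift on the
measure is subject to a smallness condition.

We share the perturbative point of view of \cite{AV}. From \cite{AT} we keep
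the inequality of Lemma~\ref{lem:second}, which is their Lemma~5.4 and goes back
to \cite{T18}, and the idea of examining the first time at which $\xi$ leaves a
small interval. We reprove the inequality by separating mean and variance.
Everything else listed above is replaced by Lemmas~\ref{lem:energy}
and~\ref{lem:force}, together with the elementary Lemmas~\ref{lem:finite}
and~\ref{lem:domain}.

The ingredients of these lemmas are classical. Exponential barrier functions
are a standard tool in exit problems; see for instance Ishii and Souganidis
\cite{IS}. The reversed gradient path and the repeated trials come from
\cite{FW}, and the Cameron--Martin bound is the usual one from the proof of
Schilder's theorem. The symmetrization in the moment bound is customary for
this equation \cite{BRTV,HIP}. Our contribution is to apply these tools
directly to the non-linear process, so that a single Lyapunov inequality also
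controls its law.

\subsection{Discussions on extension}

The upper bound in our proof fails with only a doubly exponentially small
probability. This yields the Arrhenius law, which was left open in \cite{AT}
and of which \cite{AV} proves the lower half for McKean--Vlasov processes.

\begin{cor}\label{cor:mean}
Under \ref{A:V}--\ref{A:reg}, $\eps\log\E\tau\to H$ as $\sigma\to0$.
\end{cor}

Unbounded domains are handled by the truncation used in \cite{AT}. We ask that
all of $\overline\cD$ be attracted to $a$. For bounded domains this follows from
\ref{A:boundary} (Lemma~\ref{lem:domain}). For unbounded ones it does not, since
a half-line may contain a second well.

\begin{cor}\label{cor:unbounded}
Theorem~\ref{thm:main} remains true for unbounded $\cD$ if $H<\infty$ and
$\psi_t(x)\to a$ for every $x\in\overline\cD$.
\end{cor}

\section{Intermediate results}\label{s:interm}

Here \ref{A:V}--\ref{A:boundary} are in force. The letter $C$ denotes constants
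that depend neither on $\sigma$ nor on time.

\subsection{Stabilisation in finite time}

\begin{lem}\label{lem:finite}
For every $p\ge2$, $\sup_{\sigma\le1}\sup_{t\ge0}\E|X_t|^p<\infty$. For every
fixed $T$, both $\E|X_T-\gamma_T|^2$ and $\E\sup_{t\le T}|X_t-\gamma_t|$ tend to
$0$ with $\sigma$.
\end{lem}

Set $\Omega_{T,\delta}:=\{\tau>T,\ W(X_T)\le\delta\}\in\cF_T$. By the lemma and
\ref{A:gamma},
\begin{equation}\label{eq:start}
 \lim_{\sigma\to0}\Prob(\Omega_{T,\delta})=1
 \qquad\text{whenever }W(\gamma_T)<\delta .
\end{equation}

\subsection{A larger domain}

The law has to be controlled beyond the typical value of $\tau$, so we need
some room around $\cD$.

\begin{lem}\label{lem:domain}
There is a bounded open set $\cG\supset\overline\cD$ such that $\psi_t\to a$
uniformly on $\overline\cG$. On $\overline\cG\setminus\{a\}$ we have $W>0$ and
$\nabla W\ne0$. Moreover $H_\cG:=\min_{\partial\cG}W>\overline H$.
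\end{lem}

Fix such a set, and let $\zeta\ge\tau$ be the exit-time of $X$ from it. Rewrite
\eqref{eq:SDE} as
\[
 \dd X_t=\sigma\,\dd B_t-\nabla W(X_t)\,\dd t+u_t(X_t)\,\dd t,\qquad
 u_t(x):=\E\big[\nabla F(x-a)-\nabla F(x-X_t)\big].
\]
By \ref{A:growth}, the Cauchy--Schwarz inequality and the moment bounds,
\begin{equation}\label{eq:u}
 |u_t(x)|\le C\sqrt{\xi(t)}\qquad\text{for all }x\in\overline\cG,\ t\ge0 .
\end{equation}

\subsection{The two Lyapunov estimates}

The first estimate says that if $\xi$ is small, then $X$ is unlikely to climb
the potential.

\begin{lem}\label{lem:energy}
For each $\delta\in(0,1)$ there are $\kappa_\delta,\sigma_\delta>0$ with the
following property. If $\sigma<\sigma_\delta$, $0\le T\le t$, and
$\xi\le\kappa_\delta^2$ on $[T,t]$, then for every $\ell>0$
\begin{align}
 \Prob\Big(\Omega_{T,\delta},\ \max_{T\le s\le t\wedge\zeta}W(X_s)\ge\ell\Big)
 &\le(1+t)\,\e^{(\delta-(1-\delta)\ell)/\eps},\label{eq:max}\\
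 \Prob\big(\Omega_{T,\delta},\ \zeta>t,\ W(X_t)\ge\ell\big)
 &\le\e^{(\delta-(1-\delta)\ell)/\eps}.\label{eq:marg}
\end{align}
\end{lem}

The second says that if $X_t$ is near $a$ with high probability, then $\xi$
contracts.

\begin{lem}\label{lem:second}
The function $\xi$ is $\mathcal C^1$, and there are $\lambda,\rho>0$,
independent of $\sigma$, such that $\ball(a,\rho)\subset\cD$ and
\[
 \xi'(t)\le-\lambda\xi(t)+d\sigma^2+C\sqrt{\Prob(|X_t-a|>\rho)}
 \qquad\text{for all }t\ge0 .
\]
\end{lem}

\subsection{Forcing the exit}

\begin{lem}\label{lem:force}
Let $z\in\cG$ and $\eta,\delta>0$. There are $L,\kappa>0$ and a path
$f:[0,L]\to\R^d$, all independent of $\sigma$, such that the events
\[
 E_s:=\Big\{\sup_{t\le L}|\sigma(B_{s+t}-B_s)-f_t|\le\kappa\Big\},\qquad s\ge0,
\]
have the following two properties.
\begin{enumerate}
\item For small $\sigma$, $\Prob(E_s)=\Prob(E_0)\ge\e^{-(W(z)+\delta)/\eps}$.
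\item If $\xi\le\kappa^2$ on $[s,s+L]$, then $|X_{s+L}-z|<\eta$ on
$E_s\cap\{\tau>s+L\}$.
\end{enumerate}
\end{lem}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Control of the law: Proof of Theorem~\ref{thm:law}}

Fix $h\in(\overline H,H_\cG)$. With $\rho$ from Lemma~\ref{lem:second}, let
$\ell:=\min\{W(x):x\in\overline\cG,\ |x-a|\ge\rho\}$, which is positive. Choose
$\delta\in(0,1)$ so small that
\[
 (1-\delta)H_\cG>h+\delta\qquad\text{and}\qquad(1-\delta)\ell>\delta .
\]
We may assume $\kappa\le\kappa_\delta$. Choose $T=T_\kappa$ with
$|\gamma_T-a|<\kappa$ and $W(\gamma_T)<\delta$. By Lemma~\ref{lem:finite},
$\xi(T)<\kappa^2$ for small $\sigma$.

Suppose that $\xi$ reaches $\kappa^2$ in $(T,\e^{h/\eps}]$, and let $t$ be the
first time it does so. Then $\xi'(t)\ge0$, and Lemma~\ref{lem:energy} applies on
$[T,t]$. If $|X_t-a|>\rho$, then either $\zeta\le t$, in which case
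$W(X_\zeta)\ge H_\cG$, or $\zeta>t$ and $W(X_t)\ge\ell$. Using \eqref{eq:max} at
level $H_\cG$ and \eqref{eq:marg} at level $\ell$,
\[
 \Prob(|X_t-a|>\rho)\le\Prob(\Omega_{T,\delta}^c)
 +(1+\e^{h/\eps})\,\e^{(\delta-(1-\delta)H_\cG)/\eps}
 +\e^{(\delta-(1-\delta)\ell)/\eps}.
\]
The right-hand side does not depend on $t$, and it tends to $0$ by
\eqref{eq:start} and the choice of $\delta$. Lemma~\ref{lem:second} now gives
$\xi'(t)\le-\lambda\kappa^2+o(1)$, a contradiction for small $\sigma$.\qed

\subsection{Exit-time and exit-location: Proof of Theorem~\ref{thm:main}}
\label{ss:pf-main}

\noindent\textbf{Step 1.} We prove the upper bound. We may assume
$\delta<h-H$. By \ref{A:reg} there is $z\in\cG\setminus\overline\cD$ with
$W(z)<H+\delta/3$. Apply Lemma~\ref{lem:force} with
$\eta=\operatorname{dist}(z,\cD)$ and with $\delta/3$ in place of $\delta$. By
Theorem~\ref{thm:law}, for small $\sigma$, the event $E_s$ implies $\tau\le s+L$
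whenever $[s,s+L]\subset[T_\kappa,\e^{h/\eps}]$.

The interval $[T_\kappa,\e^{(H+\delta)/\eps}]$ contains
$n\ge\e^{(H+\delta)/\eps}/(2L)$ consecutive intervals of length $L$, and the
corresponding events $E_s$ are independent. Hence, for small $\sigma$,
\begin{equation}\label{eq:upper}
 \Prob\big(\tau>\e^{(H+\delta)/\eps}\big)
 \le\big(1-\e^{-(H+2\delta/3)/\eps}\big)^n
 \le\exp\big(-\e^{\delta/(4\eps)}\big).
\end{equation}

\noindent\textbf{Step 2.} We claim that, if $0<k\le h$ and $\ell>k$, then
\begin{equation}\label{eq:lower}
 \lim_{\sigma\to0}\Prob\big(\tau\le\e^{k/\eps},\ W(X_\tau)\ge\ell\big)=0 .
\end{equation}
Choose $\delta'\in(0,1)$ with $(1-\delta')\ell>k+\delta'$. By
Theorem~\ref{thm:law} we can fix $T$ such that $W(\gamma_T)<\delta'$ and, for
small $\sigma$, $\xi\le\kappa_{\delta'}^2$ on $[T,\e^{k/\eps}]$. On
$\Omega_{T,\delta'}$ we have $T<\tau\le\zeta$. By \eqref{eq:max}, the
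probability in \eqref{eq:lower} is therefore at most
\[
 \Prob(\Omega_{T,\delta'}^c)+(1+\e^{k/\eps})\,
 \e^{(\delta'-(1-\delta')\ell)/\eps},
\]
which tends to $0$.

\medskip
\noindent\textbf{Step 3.} We always have $W(X_\tau)\ge H>0$. So
\eqref{eq:lower} with $\ell=H$ and $k=H-\delta$, for $\delta<H$, is the lower
bound in Kramers' law. For the exit-location, take $\ell=\inf_NW$ and
$k\in(H,h\wedge\ell)$. Then
\[
 \Prob(X_\tau\in N)\le\Prob(\tau>\e^{k/\eps})
 +\Prob\big(\tau\le\e^{k/\eps},\ W(X_\tau)\ge\ell\big)\longrightarrow0
\]
by \eqref{eq:upper} and \eqref{eq:lower}.\qed

\subsection{Irregular boundaries: Proof of Theorem~\ref{thm:irregular}}
\label{ss:pf-irregular}

By \eqref{eq:u} and Lemma~\ref{lem:finite}, the drift of $X$ is bounded on
$\overline\cD$ by a constant $M$, uniformly in $t$ and $\sigma$. The
non-essential points of $\partial\cD$ are covered by countably many polar sets.
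By Girsanov's theorem, $X$ almost surely does not exit through them, so
$W(X_\tau)\ge H^*$. Step~2 above did not use \ref{A:reg}, and Step~3 now works
with $H^*$. It remains to prove the upper bound.

Let $z$ be essential with $W(z)=H^*$, and let $\eta>0$. We show that, for small
$\sigma$ and all $s$,
\begin{equation}\label{eq:last}
 \Prob(\tau\le s+\eta\mid\cF_s)\ge\e^{-(10+M^2)\eta/\eps}
 \qquad\text{on }\{|X_s-z|<\eta\}.
\end{equation}
Let $v_t(y)$ be the probability that a standard Brownian motion started at $y$
visits $\ball(z,\eta)\setminus\cD$ during $[0,t]$. Put
$m(t):=\int v_t(y)\,\dd y$, the mean volume of a Wiener sausage. This function
is non-decreasing. It is subadditive by the Markov property and the invariance
of Lebesgue measure, and it is not identically zero because the set is
non-polar. Hence $m(t)\ge2ct$ for small $t$, with $c>0$. By the Gaussian tail
bound, the points $y\notin\ball(z,2\eta)$ contribute $o(t)$ to $m(t)$.
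Conditioning on the position at time $t$, we get for $|x-z|<\eta$ and small $t$
\[
 v_{2t}(x)\ge(2\pi t)^{-d/2}\e^{-9\eta^2/(2t)}\int_{\ball(z,2\eta)}v_t(y)\,\dd y
 \ge ct\,(2\pi t)^{-d/2}\e^{-9\eta^2/(2t)}\ge\e^{-5\eta^2/t}.
\]
With $t=\eps\eta$, this says that $x+\sigma B$ leaves $\cD$ within time $\eta$
with probability at least $\e^{-5\eta/\eps}$.

Let $Z$ be the Girsanov density that removes the drift of $X$ at the times in
$[s,s+\eta]$ which precede $\tau$. Then
$\E[Z^2\mid\cF_s]\le\e^{M^2\eta/\sigma^2}$. On $\{|X_s-z|<\eta\}$ we have just
seen that $\E[Z\1_{\{\tau\le s+\eta\}}\mid\cF_s]\ge\e^{-5\eta/\eps}$. The
Cauchy--Schwarz inequality gives \eqref{eq:last}.

Now let $\delta<h-H^*$, and take $\eta$ with $(10+M^2)\eta<\delta/3$. Apply
Lemma~\ref{lem:force} with $\delta/3$, and then \eqref{eq:last} at time $s+L$.
This gives
\[
 \Prob(\tau\le s+L+\eta\mid\cF_s)\ge\e^{-(H^*+2\delta/3)/\eps}
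 \qquad\text{if }[s,s+L]\subset[T_\kappa,\e^{h/\eps}].
\]
Iterating over intervals of length $L+\eta$ yields \eqref{eq:upper} with $H^*$.

Finally, suppose $H^*>H$. Then Kramers' law with $H$ contradicts the one just
proved, and the exit-location statement fails for
$N=\partial\cD\cap\{W\ge H^*\}$.\qed

\subsection{Proof of Corollaries~\ref{cor:mean} and~\ref{cor:unbounded}}
\label{ss:pf-cor}

The lower bound on $\E\tau$ follows from Kramers' law. With $M$ as above, the
event $\{\sigma|B_{s+1}-B_s|>M+\operatorname{diam}\cD\}$ implies $\tau\le s+1$.
It is independent of $\cF_s$ and has probability at least $\e^{-C/\eps}$. Hence
$\E\tau\le t+\e^{C/\eps}\,\Prob(\tau>t)$ for every $t$. For
$t=\e^{(H+\delta)/\eps}$ the last term tends to $0$ by \eqref{eq:upper}. This
proves Corollary~\ref{cor:mean}.

For Corollary~\ref{cor:unbounded}, take $c>\max\{H,\sup_tW(\gamma_t)\}$. The set
$\cD'=\cD\cap\{W<c\}$ satisfies \ref{A:D}--\ref{A:reg} with the same $H$. By
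Theorem~\ref{thm:main} with $N=\partial\cD'\cap\{W=c\}$, the exit-times from
$\cD'$ and $\cD$ coincide with probability tending to one.\qed

\section{Proofs of the intermediate results}\label{s:lemmas}

Below, $X_t'$ is an independent copy of $X_t$. We use the following
consequences of \ref{A:V} and \ref{A:F}. The Hessians of $V$ and $F$ are bounded
below on $\R^d$. For a fixed $\theta\in(\theta_2,\theta_1)$ we have
$\langle x,\nabla V(x)\rangle\ge\theta|x|^2-C$. Finally,
$\nabla F(y)=(\chi(y)-\theta_2)\,y$ with $\chi$ even and non-negative.

\subsection{Stabilisation in finite time: Proof of Lemma~\ref{lem:finite}}

The drift $b_t=-\nabla V-\nabla F*\mu_t$ satisfies
$\langle x,b_t(x)\rangle\le\langle x,b_t(0)\rangle+C|x|^2$, and $b_t(0)$ is
locally bounded in $t$. By the usual stopping argument, every moment
$M_p(t):=\E|X_t|^p$ is locally bounded. We may therefore take expectations in
It\^o's formula, and the expectations differentiated below are $\mathcal C^1$
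functions of $t$.

For $p\ge2$ the map $j(x)=|x|^{p-2}x$ is monotone. Exchanging $X_t$ and $X_t'$,
\[
 \E\big[\chi(X_t-X_t')\langle j(X_t),X_t-X_t'\rangle\big]
 =\tfrac12\E\big[\chi(X_t-X_t')\langle j(X_t)-j(X_t'),X_t-X_t'\rangle\big]\ge0 .
\]
It\^o's formula thus gives
\[
 \tfrac1pM_p'\le-(\theta-\theta_2)M_p-\theta_2\langle\E j(X_t),\E X_t\rangle
 +CM_{p-2}.
\]
For $p=2$ the middle term is non-positive, so $M_2$ is bounded uniformly in $t$
and $\sigma$. Then $\E X_t$ is bounded too. For $p>2$ the last two terms are
therefore at most $C(1+M_p^{1-1/p})$, and $M_p$ is uniformly bounded.

Next, let $y$ be any solution of $\dot y_t=-\nabla V(y_t)$. Since $\nabla F$ is
odd, It\^o's formula and the same exchange give
\begin{equation}\label{eq:ito}
\begin{aligned}
 \frac{\dd}{\dd t}\E|X_t-y_t|^2=d\sigma^2
 &-2\E\langle X_t-y_t,\nabla V(X_t)-\nabla V(y_t)\rangle\\
 &-\E\langle X_t-X_t',\nabla F(X_t-X_t')\rangle .
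\end{aligned}
\end{equation}
As $\E|X_t-X_t'|^2\le2\E|X_t-y_t|^2$, the right-hand side is at most
$d\sigma^2+C\E|X_t-y_t|^2$. Taking $y=\gamma$, we get
$\E|X_t-\gamma_t|^2\le C_T\sigma^2$ on $[0,T]$. Finally,
\[
 \E\sup_{t\le T}|X_t-\gamma_t|\le\sigma\E\sup_{t\le T}|B_t|
 +\int_0^T\E\big[|\nabla V(X_t)-\nabla V(\gamma_t)|+|\nabla F(X_t-X_t')|\big]\dd t .
\]
This is $O(\sigma)$ by \ref{A:growth}, $\nabla F(0)=0$, the Cauchy--Schwarz
inequality and the moment bounds.\qed

\subsection{A larger domain: Proof of Lemma~\ref{lem:domain}}

By \ref{A:W}, a small open ball $U$ centred at $a$ is stable under the flow, and
$\psi_t\to a$ uniformly on $U$. The basin of attraction $\mathcal A$ of $a$ is
the increasing union of the open sets $\psi_t^{-1}(U)$. So it is open, and
$\psi_t\to a$ uniformly on its compact subsets.

By \ref{A:boundary}, $\psi_t(\partial\cD)\subset U$ for some $t$. Since $\psi_t$
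is an open map, the function $x\mapsto|\psi_t(x)-a|$ has no local maximum. Its
maximum over $\overline\cD$ is thus attained on $\partial\cD$, which gives
$\overline\cD\subset\mathcal A$. Let $\cG$ be any bounded open neighbourhood of
$\overline\cD$ with $\overline\cG\subset\mathcal A$.

A trajectory starting in $\mathcal A\setminus\{a\}$ is not constant, and $W$
decreases strictly to $0$ along it. Hence $\nabla W\neq0$ and $W>0$ on that set.
The trajectory starting from a minimizer of $W$ on $\partial\cG$ meets
$\partial\overline\cD$ at a positive time, so $H_\cG>\overline H$.\qed

\subsection{The exponential estimate: Proof of Lemma~\ref{lem:energy}}

Let $\Phi:=\e^{(1-\delta)W/\eps}$, and let
$\mathcal L_s:=\eps\Delta+\langle u_s-\nabla W,\nabla\rangle$ be the generator
of $X$ at time $s$. Then
\[
 \mathcal L_s\Phi=\frac{1-\delta}{\eps}
 \Big(-\delta|\nabla W|^2+\langle u_s,\nabla W\rangle+\eps\Delta W\Big)\Phi .
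\]
On $\overline\cG\cap\{W\ge\delta\}$ we have $|\nabla W|\ge c$ for some
$c=c(\delta)>0$. By \eqref{eq:u}, if $\kappa_\delta$ and $\sigma_\delta$ are
small enough, the bracket is at most $-\delta c^2/2$ there for $s\in[T,t]$, and
$\mathcal L_s\Phi\le-\Phi$. On $\overline\cG\cap\{W<\delta\}$ we have
$\mathcal L_s\Phi+\Phi\le C\eps^{-1}\e^{(1-\delta)\delta/\eps}$, which is at most
$\e^{\delta/\eps}$ for small $\sigma_\delta$. Thus
\begin{equation}\label{eq:lyap}
 \mathcal L_s\Phi\le-\Phi+\e^{\delta/\eps}
 \qquad\text{on }\overline\cG,\text{ for }s\in[T,t].
\end{equation}

On $\Omega_{T,\delta}$ we have $\zeta>T$ and $\Phi(X_T)\le\e^{\delta/\eps}$.
Apply It\^o's formula to $\Phi(X_s)$ between $T$ and
$\nu:=t\wedge\zeta\wedge\inf\{s\ge T:W(X_s)\ge\ell\}$, and to $\e^s\Phi(X_s)$
between $T$ and $t\wedge\zeta$. The stochastic integrals have bounded
integrands, so \eqref{eq:lyap} gives
\[
 \E\big[\Phi(X_\nu)\1_{\Omega_{T,\delta}}\big]\le(1+t)\,\e^{\delta/\eps},
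 \qquad
 \e^t\,\E\big[\Phi(X_t)\1_{\Omega_{T,\delta}\cap\{\zeta>t\}}\big]
 \le\e^T\e^{\delta/\eps}+(\e^t-\e^T)\,\e^{\delta/\eps}.
\]
Markov's inequality turns these two bounds into \eqref{eq:max} and
\eqref{eq:marg}.\qed

\subsection{The second moment: Proof of Lemma~\ref{lem:second}}

Put $A_V=\nabla^2V(a)$ and $A_F=\nabla^2F(0)$. Choose $\lambda>0$ with
$A_V\succeq\lambda\Id$ and $A_V+A_F\succeq\lambda\Id$. The Hessians are
continuous and bounded below, so for $\rho$ small enough and all $y\in\R^d$,
\begin{align*}
 \langle y,\nabla V(a+y)\rangle&\ge\langle y,A_Vy\rangle-\tfrac\lambda4|y|^2
 -C|y|^2\1_{\{|y|>\rho\}},\\
 \langle y,\nabla F(y)\rangle&\ge\langle y,A_Fy\rangle-\tfrac\lambda4|y|^2
 -C|y|^2\1_{\{|y|>2\rho\}}.
\end{align*}
Insert these bounds in \eqref{eq:ito} with $y_t\equiv a$, and write $Y=X_t-a$,
$Y'=X_t'-a$, $\bar Y=\E Y$. The terms containing $A_V$ and $A_F$ add up to
\begin{align*}
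 &2\E\langle Y,A_VY\rangle+\E\langle Y-Y',A_F(Y-Y')\rangle\\
 &\qquad=2\langle\bar Y,A_V\bar Y\rangle
 +2\E\langle Y-\bar Y,(A_V+A_F)(Y-\bar Y)\rangle\ \ge\ 2\lambda\xi(t).
\end{align*}
The terms containing $\lambda/4$ contribute at most $\lambda\xi(t)$, because
$\E|Y-Y'|^2\le2\xi(t)$. Since $\Prob(|Y-Y'|>2\rho)\le2\Prob(|Y|>\rho)$, the
remaining terms contribute at most $C\sqrt{\Prob(|Y|>\rho)}$, by the
Cauchy--Schwarz inequality and the bound on fourth moments.\qed

\subsection{Forcing the exit: Proof of Lemma~\ref{lem:force}}

\noindent\textbf{Step 1.} We construct $f$. Given $R>0$, let
$\varphi:[0,R+1]\to\R^d$ go from $a$ to $\psi_R(z)$ along a segment, at constant
speed, during $[0,1]$. Let it then follow the reversed flow,
$\varphi_{1+t}=\psi_{R-t}(z)$, so that it ends at $z$. Set
\[
 g_t:=\varphi_t-a+\int_0^t\nabla W(\varphi_v)\,\dd v .
\]
On $[0,1]$, $\dot g$ tends to $0$ uniformly as $R\to\infty$. On $[1,R+1]$,
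$\frac14|\dot g|^2=|\nabla W(\varphi)|^2=\frac{\dd}{\dd t}W(\varphi)$. We can
therefore fix $R$ so that $\frac14\int_0^{R+1}|\dot g|^2\le W(z)+\delta/2$.

Let $\Lambda$ be a Lipschitz constant of $\nabla W$ on a ball containing both
$\varphi$ and the sublevel set $\{W\le\max_{\overline\cD}W\}$. By
Lemma~\ref{lem:domain}, there is $S$ such that
\[
 \e^{\Lambda(R+1)}\sup_{x\in\cD}|\psi_S(x)-a|<\eta/2 .
\]
Put $L=S+R+1$. Define $f_t=0$ on $[0,S]$, and $f_t=g_{t-S}$ on $[S,L]$.

\medskip
\noindent\textbf{Step 2.} We prove the second assertion. On
$E_s\cap\{\tau>s+L\}$, the bound \eqref{eq:u} gives, for $t\le L$,
\[
 X_{s+t}=X_s-\int_0^t\nabla W(X_{s+v})\,\dd v+f_t+w_t,
 \qquad|w_t|\le\kappa':=(1+CL)\kappa .
\]
Compare $X_{s+t}$ with $\psi_t(X_s)$ for $t\in[0,S]$, and with $\varphi_{t-S}$
for $t\in[S,L]$. Gr\"onwall's lemma yields
\[
 |X_{s+S}-\psi_S(X_s)|\le\e^{\Lambda S}\kappa',\qquad
 |X_{s+L}-z|\le\e^{\Lambda(R+1)}\big(|X_{s+S}-a|+2\kappa'\big).
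\]
Hence $|X_{s+L}-z|<\eta/2+3\e^{\Lambda L}\kappa'$. We fix $\kappa$ so small that
this is at most $\eta$.

\medskip
\noindent\textbf{Step 3.} We prove the first assertion. The event
$\Gamma=\{\sup_{t\le L}|\sigma B_t|\le\kappa\}$ is invariant under $B\mapsto-B$.
The Cameron--Martin formula therefore gives
\[
 \Prob(E_0)=\exp\Big(-\frac1{4\eps}\int_0^L|\dot f_t|^2\,\dd t\Big)\,
 \E\Big[\1_\Gamma\cosh\Big(\frac1\sigma\int_0^L\langle\dot f_t,\dd B_t\rangle\Big)\Big]
 \ge\e^{-(W(z)+\delta/2)/\eps}\,\Prob(\Gamma).
\]
Since $\Prob(\Gamma)\to1$ as $\sigma\to0$, the lemma follows.\qed

\end{document}
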